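\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf The distance exponent in critical long range percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When sites $i,j\in\mathbb Z^d$ are joined with probability $\beta|i-j|^{-2d}$, graph distances grow as a power $\theta(d,\beta)$ of Euclidean distance. This exponent is defined by subadditivity and no formula for it is known. We prove that it asymptotically solves an explicit equation: the mean number of edges that shorten the distance $|x-y|^\theta$ between two given points is $1/\pi$. In each fixed dimension the equation holds up to a negative power of $\beta$. It also becomes exact as $d\to\infty$, where it gives a closed formula covering the whole range $0<\theta<1$.
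\end{abstract}

\section{Introduction}

Critical long range percolation (LRP) is the random graph on $\mathbb Z^d$ which contains the nearest neighbour edges and joins distant sites $i,j$ independently with probability about $\beta|i-j|^{-2d}$, where $|\cdot|$ is the Euclidean norm. We use its self-similar version. Let $\cE$ be a Poisson process of edges $\langle u,v\rangle$ in $\R^d$, in which the number of edges between disjoint sets $A$ and $B$ has mean $\beta\int_A\int_B|u-v|^{-2d}\,\dd u\,\dd v$. Two sites are adjacent if their unit cubes touch or are joined by an edge of $\cE$.

Write $D_{\rm LRP}$ for the graph distance. Ding and Sly \cite{DS} for $d=1$, and B\"aumler \cite{B1} for all $d$, proved that there is $\theta=\theta(d,\beta)\in(0,1)$ such that
\begin{equation}\label{eq-theta}
D_{\rm LRP}(0,x)\asymp_P|x|^\theta ,
\end{equation}
meaning that the ratio of the two sides and its inverse are tight. The connection probabilities $\beta|i-j|^{-2d}\wedge1$ give the same exponent. These proofs do not identify $\theta$, and our aim is to compute it.

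The natural large parameter turns out to be the volume growth exponent $\Delta=d/\theta$. Let $\omega_d$ be the volume of the unit ball, and put
\[
\lambda=\beta\omega_d^2,\qquad b=\lambda^{1/d},\qquad a_*=\log_4\big(2+\sqrt{4+b^2}\big).
\]

\begin{maintheorem}\label{thm-1}
There is an absolute constant $C$ such that, for all $d\ge1$ and $\beta>0$,
\[
|\Delta-da_*|\le C\log(2da_*).
\]
In particular, as $d\to\infty$ with $b$ fixed,
\[
\theta\longrightarrow\frac{\log4}{\log\big(2+\sqrt{4+b^2}\big)} .
\]
\end{maintheorem}

The limit takes every value in $(0,1)$ as $b$ varies. Our second result determines $\Delta$ up to a vanishing additive error. Let $e_1$ be a unit vector, and for $a>1$ define
\begin{equation}\label{eq-N}
N(a)=\beta\iint_{|u|^{1/a}+|v-e_1|^{1/a}<1}\frac{\dd u\,\dd v}{|u-v|^{2d}} .
\end{equation}
This is the mean number of edges that give a shortcut between two fixed points in the metric $|x-y|^{1/a}$. It is decreasing in $a$.

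\begin{maintheorem}\label{thm-2}
{\rm(a)} For each $d\geq 1$ there is $c>0$ such that $N(1/\theta)=1/\pi+O(\beta^{-c})$ as $\beta\to\infty$. Equivalently,
\[
\frac{\Gamma(2\Delta+1)}{\Gamma(\Delta+1)^2}=\pi\omega_d^2\beta\,\big(1+O(\beta^{-c})\big).
\]
{\rm(b)} For each $b>0$, we have $N(1/\theta)\to1/\pi$ as $d\to\infty$.
\end{maintheorem}

Part (a) determines $\theta$ to all orders in $1/\log\beta$. For the model of \cite{DS} the expansion begins
\[
\frac1{\theta(1,\beta)}=\log_4\beta+\tfrac12\log_4\log_4\beta+\log_4(4\pi^{3/2})+o(1),
\]
so the logarithm in Theorem~\ref{thm-1} cannot be removed. With $\varrho=2+\sqrt{4+b^2}$, part (b) and \eqref{eq-Nasym} below give
\[
\Delta=da_*+\frac{\varrho-4}{2(\varrho-2)}\log_4\frac{\pi^3\varrho^2a_*d}{(\varrho-2)(\varrho-4a_*)}+o(1).
\]

The proofs test the graph against the metric $|x-y|^{1/a}$ for a trial value of $a$. If edges from a bounded range of scales shorten this metric on average, then iteration gives $1/\theta\ge a$. If all the edges together enlarge its balls by only a bounded factor, then $1/\theta\le a$. The value $a_*$ is the threshold at which one edge can split a journey into two parts of half the cost.

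The main difficulty is to show that no other arrangement of edges does better, while losing only a polynomial factor in $d$. We measure the set reached by edges of length at most $\ell$ with an exponential weight of rate $\sqrt2d/\ell$. At this rate, the estimate obtained by removing the longest edge is sharp at the balanced binary splitting.

The constant $\pi$ has the following heuristic origin. For large $\Delta$, the rescaled logarithm $Y$ of the distance should have the law of $\min_i\{\xi_i+(Y_i+Y_i')/2\}$. Here the $\xi_i$ form a Poisson process of intensity $Ne^\xi\dd\xi$, and the $Y_i,Y_i'$ are independent copies of $Y$. Then $e^Y$ is exponential, with rate $\rho=N(\E e^{-Y/2})^2=\pi N\rho$.

\subsection{Background}

The study of distances in long range percolation goes back to Benjamini and Berger \cite{BB}. In the critical case, Coppersmith, Gamarnik and Sviridenko \cite{CGS} obtained the first polynomial bounds, and \eqref{eq-theta} followed in \cite{DS,B1}. B\"aumler showed that $\theta$ is of order $1/\log\beta$ for large $\beta$ \cite{B1}, that it is continuous and strictly decreasing, with $\theta(1,\beta)=1-\beta+o(\beta)$ for small $\beta$ \cite{B2}, and that balls grow with exponent $d/\theta$ \cite{B3}. The first of these results is the closest to ours. Ding, Fan and Huang \cite{DFH} constructed the scaling limit of the metric. They describe the computation of $\theta$ as a major challenge, comparable to that of the distance exponent in Liouville quantum gravity. See \cite{BH} for recent work on related self-similar models.

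Several of our tools come from work on slower decay of the connection probabilities. Binary hierarchies of edges are due to Biskup \cite{Bi1}, and were developed in the continuum by Biskup and Lin \cite{BL}. Trapman \cite{Tr} and Biskup \cite{Bi2} bounded ball volumes by removing a long edge and applying the BK inequality. Recursive equations on Poisson trees are surveyed in \cite{AB}. The only result about LRP that we assume is \eqref{eq-theta}.

\subsection{Open Problems}

Our formulas are asymptotic, and the exact value of $\theta$ at fixed $d$ and $\beta$ remains open. We also do not know whether $\theta$ is analytic in $\beta$. We expect that $N(1/\theta)\to1/\pi$ along every sequence with $\Delta\to\infty$ and $\theta$ bounded away from $1$. For $d=1$, the count of paths with two long edges in Section~\ref{sec-beta} suggests that the true error is $(16/27)^{\Delta+o(\Delta)}$.

\subsection{Organization of the paper}

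Section~\ref{sec-chains} reduces bounds on $\theta$ to statements about chains of edges, and counts shortcuts. Theorem~\ref{thm-1} is proved in Section~\ref{sec-first}. The two parts of Theorem~\ref{thm-2} are proved in Sections~\ref{sec-beta} and~\ref{sec-dim}.

\section{Chains and shortcuts}\label{sec-chains}

From now on, volumes and integrals in $\R^d$ refer to Lebesgue measure divided by $\omega_d$. Thus the Euclidean ball $B(x,r)$ has volume $r^d$, and edges have intensity $\lambda|u-v|^{-2d}$. The intensity of edges longer than $\ell$ leaving a point is $\lambda\ell^{-d}$. We will also need
\begin{equation}\label{eq-pi}
\int_0^\infty(1-e^{-\alpha/v^2})\,\dd v=\sqrt{\pi\alpha}.
\end{equation}

A \emph{chain} is a finite sequence of points in which each step is either an edge of $\cE$ or an arbitrary displacement, called a \emph{gap}. No edge is used twice. Given $a>1$, the \emph{cost} of a chain is the sum of $|g|^{1/a}$ over its gaps $g$. Let $D_{k,\ell}(x)$ be the infimal cost of a chain from $0$ to $x$ with at most $k$ edges, all of length at most $\ell$. Put $B_{k,\ell}(t)=\{x:D_{k,\ell}(x)<t\}$. We omit $\ell$ when it is infinite. Since $\cE$ is invariant in law under similarities, $D_{k,r\ell}(rx)$ has the law of $r^{1/a}D_{k,\ell}(x)$.

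\begin{lemma}\label{lem-criteria}
{\rm(i)} If $\sup_k\E|B_k(1)|<\infty$, then $1/\theta\le a$.

{\rm(ii)} Give the edges independent colours. Let $\rho,\gamma<1$, and let $\mathcal A_r$, $r>0$, be deterministic sets of coloured edges such that $\mathcal A_r\cap\mathcal A_{r'}=\emptyset$ whenever $r'\le\rho r$. Suppose that any two points at distance $r$ can be joined by a chain, determined by $\cE\cap\mathcal A_r$, which has a bounded number of steps, gaps of length at most $\rho r$, and mean cost at most $\gamma r^{1/a}$. Then $1/\theta\ge a$.
\end{lemma}

\begin{proof}
A self-avoiding lattice path of $n$ steps gives a chain of cost $O(n)$ to every point of its final cube. In case (i), scaling therefore shows that the mean number of sites within $n$ steps of $0$ is $O(n^{ad})$. By \eqref{eq-theta} it is at least $cn^{d/\theta}$.

In case (ii), apply the construction repeatedly to every gap longer than $1$. The edges examined for a gap are disjoint from those examined for its ancestors. Hence the gaps of generation $n$ have mean total cost at most $\gamma^nr^{1/a}$, and the mean number of gaps longer than $1$ in all generations is at most $r^{1/a}/(1-\gamma)$. The resulting lattice path has mean length $O(r^{1/a})$.
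\end{proof}

We use the Mecke formula, the Harris inequality and the Margulis--Russo formula for Poisson processes, all of which can be found in \cite{LP}. Part (i) below is a form of the BK inequality \cite{BK}.

\begin{lemma}\label{lem-BK}
{\rm(i)} The probability that there are edge-disjoint chains $P_0,\dots,P_n$ with a given joint property is at most the probability that such chains exist in $n+1$ independent copies of $\cE$, one in each.

{\rm(ii)} Call $e\in\cE$ useful if $\cE\setminus\{e\}$ belongs to a given increasing event $U_e$. If the mean number of useful edges is $\mu$, then one exists with probability at most $1-e^{-\mu}$.
\end{lemma}

\begin{proof}
For (i), monotone convergence lets us restrict the edges to a set of finite intensity. For $p\in[0,1]$, let each chain use a private process of $p$ times this intensity, together with a common process of $1-p$ times this intensity. Each common edge may be used by only one chain. An added edge which is pivotal as a common edge is pivotal as a private edge of some chain. By the Margulis--Russo formula, the probability is nondecreasing in $p$.

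For (ii), divide the space of edges into $n$ parts, each containing $\mu/n$ useful edges on average. By the Harris inequality, there is no useful edge with probability at least $(1-\mu/n)^n$. Let $n\to\infty$.
\end{proof}

\begin{lemma}\label{lem-balls}
The mean number of edges joining two disjoint closed balls, with radii $R_1,R_2$ and centres at distance $r$, is
\[
I(\delta)=\lambda d\int_\delta^\infty(2\sinh s)^{-d}\,\dd s,\qquad\text{where}\quad\cosh\delta=\frac{r^2-R_1^2-R_2^2}{2R_1R_2}.
\]
In particular, $\tanh\delta\le I(\delta)(2\sinh\delta)^d/\lambda\le1$.
\end{lemma}

\begin{proof}
The edge intensity is M\"obius invariant, and a M\"obius map takes the balls to $\{|u|\le1\}$ and $\{|v|\ge e^\delta\}$ (see \cite[Chapter 3]{Be}). Let $\varphi$ be the angle between two independent uniform directions. In polar coordinates the mean is
\[
\lambda d^2\int_\delta^\infty(s-\delta)\,\E(2\cosh s-2\cos\varphi)^{-d}\,\dd s .
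\]
For $d\ge2$, the function $(\sinh s/(\cosh s-\cos\varphi))^{d-1}$ is the Jacobian of a M\"obius map of the sphere, so it has mean $1$. Differentiating in $s$ gives $\E(\cosh s-\cos\varphi)^{-d}=\cosh s/\sinh^{d+1}s$. This identity also holds for $d=1$, by inspection. Integration by parts yields the formula. The bounds follow from $1\le\coth s\le\coth\delta$.
\end{proof}

Write $\delta(s)$ for the value of $\delta$ when $r=1$, $R_1=(1-s)^a$ and $R_2=s^a$. Then $2\cosh\delta(1/2)=4^a-2$, and we put
\[
\psi(a)=2\sinh\delta(1/2)=\sqrt{4^a(4^a-4)} .
\]
Note that $\psi(a_*)=b$, and that $\psi(a+x)\ge4^x\psi(a)$ for $x\ge0$. The next lemma says that equal splitting is best.

\begin{lemma}\label{lem-split}
The function $\delta(s)$ is strictly decreasing on $(0,1/2]$, and $(\cosh\delta)''(1/2)=4a(4^a-4a)>0$. For $s\le1/2$,
\[
\cosh\delta(s)\ge s^{1-a}\qquad\text{and}\qquad\frac{\psi(a)}{2\sinh\delta(s)}\le\min\{1,2(4s)^{a-1}\}.
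\]
\end{lemma}

\begin{proof}
With $p=2a$ and $s/(1-s)=w=e^{-2u}$, we have $2\cosh\delta(s)=(2\cosh u)^p-2\cosh pu$. This gives the second derivative. The first derivative in $u$ is positive for $u>0$, because
\[
(1+w)^{p-1}>1+(p-1)w\ge(1-w^p)/(1-w).
\]
The bound on $\cosh\delta(s)$ follows from $1-s^p-(1-s)^p\ge2s(1-s)$. For the last claim, use $\tanh\delta(s)\ge\tanh\delta(1/2)$ and $\cosh\delta(1/2)\le4^a/2$.
\end{proof}

Let $\nu$ be the image of the intensity of oriented edges under $(s_1,s_2)=(|u|^{1/a},|v-e_1|^{1/a})$, so that $N(a)=\nu\{s_1+s_2<1\}$. Differentiating Lemma~\ref{lem-balls} in $R_2$ gives, for $s_0\le1/2$,
\begin{equation}\label{eq-Q}
Q(s_0):=\nu\{s_1+s_2<1,\ s_2<s_0\}=\lambda ad\int_0^{s_0}\frac{\cosh\delta(s)+(s/(1-s))^a}{\sinh\delta(s)\,(2\sinh\delta(s))^{d}}\,\frac{\dd s}s .
\end{equation}
By symmetry, $N(a)=2Q(1/2)-I(\delta(1/2))$.

\section{A first look at the exponent}\label{sec-first}

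This section proves Theorem~\ref{thm-1}. All constants in it are absolute.

\subsection{Upper bound on distances}

\begin{proof}[Proof of Theorem~\ref{thm-1}: lower bound on $\Delta$]
Let $h=C_0\log(2da_*)$ with $C_0$ large, and put $a'=a_*-h/d$. Since $\Delta\ge d$, we may assume that $a'>1+2/d$. Colour the edges uniformly with $4d$ colours. Given two points at distance $r$, look for an edge of colour $\lfloor\log_2r\rfloor\bmod4d$ joining the balls of radius $2^{-a'}r$ around them. If there is one, use it. Otherwise cut the segment into two equal gaps.

All edges examined have length in $[r/(2d),2r]$. If $r'\le r/2$ uses the same colour as $r$, then $r'<2^{1-4d}r$, and the two ranges of lengths are disjoint. So the disjointness condition of Lemma~\ref{lem-criteria}(ii) holds with $\rho=1/2$.

For our two balls, $2\sinh\delta=\psi(a')\le4^{-h/d}b$ and $\tanh\delta\ge(1-4^{1-a'})^{1/2}\ge1/(2d)$. By Lemma~\ref{lem-balls}, the search fails with probability $p\le\exp(-4^h/(8d^2))$. This is less than $1/(4da_*)$ if $C_0$ is large. With $a=a'-1/d$, the mean cost divided by $r^{1/a}$ is at most
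\[
2^{1-a'/a}+2p=2^{-1/(ad)}+2p<1 .
\]
Hence $\Delta\ge ad=da_*-h-1$.
\end{proof}

\subsection{Tilted volumes}

Let $\Phi(r)$ be the average of $e^{dx_1}$ over the sphere $|x|=r$, and let $V(r)=\int_{|x|\le r}\Phi(|x|)\,\dd x$. Both are power series with nonnegative coefficients, so their logarithms are convex in $\log r$. Define $z=z(r)\geq 0$ by $z(1+z)=r^2$.

\begin{lemma}\label{lem-bessel}
We have
\[
d(1+z)-1\le\frac{rV'}V\le d(1+z),\qquad dz\le\frac{r\Phi'}\Phi\le dz+1,\qquad V(r)\le z^{d/2}e^{dz},
\]
and $\Phi(\sqrt2)\le2(e/\sqrt2)^d$. If $r_1\le r$ and $z_1=z(r_1)$, then
\[
\frac{V(r_1)}{V(r)}\le2\sqrt{\frac{1+z}{1+z_1}}\ \frac{z_1^{d/2}e^{dz_1}}{z^{d/2}e^{dz}} .
\]
\end{lemma}

\begin{proof}
The Laplacian of $\Phi(|x|)$ is $d^2\Phi(|x|)$. Hence $V'=dr^{d-1}\Phi$ and $r^{d-1}\Phi'=dV$. Writing $rV'/V=d(1+\zeta)$, we obtain
\[
r\zeta'=d(z-\zeta)(1+z+\zeta),\qquad\Phi=r^{-d}(1+\zeta)V,\qquad\frac{r\Phi'}\Phi=\frac{dz(1+z)}{1+\zeta}.
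\]
Convexity gives $\zeta'\ge0$, so $0\le\zeta\le z$. Also $rz'=z+z/(1+2z)$, so $z-\zeta$ is strictly decreasing wherever it equals $1/d$. Thus $z-\zeta\le1/d$, which proves the bounds on the logarithmic derivatives.

The function $f=\log(z^{d/2}e^{dz}/V)$ vanishes at $0$ and satisfies $0\le f'=d(z-\zeta)/r\le\zeta'/(1+2\zeta)$. The remaining claims follow by integration, using $z(\sqrt2)=1$ and $(1+z)/2\le1+2\zeta\le2(1+z)$.
\end{proof}

For $0<\ell\le\infty$, define
\[
\Phi_\ell(x)=\Phi(\sqrt2|x|/\ell),\qquad F_\ell(t)=\int_{|x|<t^a}\Phi_\ell(x)\,\dd x,\qquad M_{k,\ell}(t)=\E\int_{B_{k,\ell}(t)}\Phi_\ell(x)\,\dd x .
\]
Then $M_{0,\ell}=F_\ell$. By convexity, $\Phi_\ell(x)/\Phi_\ell(x')$ is nonincreasing in $\ell$ when $|x|\ge|x'|$. Consequently
\begin{equation}\label{eq-mono}
1\le\frac{\Phi_L(x)}{F_L(1)}\le\frac{\Phi_\ell(x)}{F_\ell(1)}\qquad\text{for }|x|\ge1\text{ and }\ell\le L .
\end{equation}

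Suppose $|x|\ge1$. A chain of cost less than $1$ from $0$ to $x$ must contain an edge. Removing its longest edge $\langle u,v\rangle$ leaves two edge-disjoint chains, which we call its \emph{halves}. With $\ell=|u-v|$, define a measure on tuples $(u,v,t_1,t_2)$ by
\[
\mu_x=\mathbf 1\{t_1+t_2<1\}\,\lambda\ell^{-2d}\,\dd u\,\dd v\ \P(D_{k,\ell}(u)\in\dd t_1)\,\P(D_{k,\ell}(x-v)\in\dd t_2).
\]
The Mecke formula and Lemma~\ref{lem-BK}(i) give
\begin{equation}\label{eq-decomp}
\P(x\in B_{k+1,L}(1))\le\mu_x\{\ell\le L\}.
\end{equation}
The \emph{weight} of a set of tuples $(x,u,v,t_1,t_2)$ is the integral over it of $\Phi_\ell(x)/F_\ell(1)$ against $\dd\mu_x\,\dd x$. By \eqref{eq-mono} and \eqref{eq-decomp},
\begin{equation}\label{eq-rec}
M_{k+1,L}(1)/F_L(1)\le1+\text{the total weight}.
\end{equation}

For a rotation invariant measure, the integral of $\Phi_\ell$ is a value of its Laplace transform. Such integrals therefore multiply under convolution, and the weight has the following marginal in $(\ell,t_1,t_2)$:
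\begin{equation}\label{eq-marginal}
\mathbf 1\{t_1+t_2<1\}\,\frac{\lambda d\,\Phi(\sqrt2)}{\ell^{d}F_\ell(1)}\ \frac{\dd\ell}\ell\ \dd M_{k,\ell}(t_1)\,\dd M_{k,\ell}(t_2).
\end{equation}
The product measure of a decreasing subset of $[0,\infty)^2$ is monotone in the two distribution functions. Hence, if $M_{k,\ell}\le AF_\ell$ for all $\ell$ in a set $\mathcal L$, the tuples with $\ell\in\mathcal L$ and $t_1\wedge t_2<s_0$ have weight at most
\begin{equation}\label{eq-weight}
2A^2\int_{\mathcal L}\int_0^{s_0}G(s,\ell)\,\frac{\dd s}s\frac{\dd\ell}\ell,\qquad G(s,\ell)=\frac{\lambda d\,\Phi(\sqrt2)}{\ell^{d}}\,\frac{F_\ell(1-s)\,sF_\ell'(s)}{F_\ell(1)} .
\end{equation}
Taking $s_0=1/2$ imposes no restriction on $t_1,t_2$.

\subsection{Lower bound on distances}

We now estimate $G$. For $s\le1/2$, put $r=\sqrt2/\ell$, $r_1=(1-s)^ar$ and $r_2=s^ar$. Let $z,z_1,z_2$ be the corresponding values of $z(\cdot)$, and set
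\[
q=q(s,\ell)=z-z_1-z_2,\qquad\phi(q)=\tfrac12\sqrt q\,(1+q)e^{1-q}.
\]
The function $\phi$ is strictly log-concave, with maximum $\phi(1)=1$.

\begin{lemma}\label{lem-G}
If $a\ge1+1/d$, then $q>0$ and
\begin{align}
G(s,\ell)&\le Cad^3(1+q)^{3/2}\Big(\frac{b\,\phi(q)}{2\sinh\delta(s)}\Big)^d,\label{eq-G}\\
\int_0^\infty\!\!\int_0^{1/2}G(s,\ell)\,\frac{\dd s}s\frac{\dd\ell}\ell&\le Cad^5\Big(\frac b{\psi(a)}\Big)^d.\label{eq-Gint}
\end{align}
\end{lemma}

\begin{proof}
Put $P=z_1z_2$, $S=1+z_1+z_2$ and $T=q(S+z)/2$. Substituting $r^2=z(1+z)$ and its two analogues gives
\begin{equation}\label{eq-cosh}
\cosh\delta(s)=\frac{r^2-r_1^2-r_2^2}{2r_1r_2}=\frac{T+P}{\sqrt{P(S+P)}} .
\end{equation}
Since this is at least $1$, we have $T>0$ and hence $q>0$. By Cauchy--Schwarz, $(T+P)^2\le(T^2/S+P)(S+P)$, so $\sinh^2\delta(s)\le T^2/(SP)$. The ratio $z/S=1+(q-1)/S$ lies between $1$ and $q$. Therefore
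\begin{equation}\label{eq-key}
\sinh\delta(s)\sqrt{\frac{z_1z_2}z}\le q\,\frac{S+z}{2\sqrt{Sz}}\le\frac{\sqrt q\,(1+q)}2 .
\end{equation}

We have $F_\ell(t)=r^{-d}V(t^ar)$ and $1+z\le(2+q)(1+z_1)$. Lemma~\ref{lem-bessel} thus yields
\begin{equation}\label{eq-G0}
G(s,\ell)\le4ad^2(1+z_2)\sqrt{2+q}\ \Big(\frac b2\,e^{1-q}\sqrt{\frac{z_1z_2}z}\Big)^d .
\end{equation}
Let $v=r-r_1-r_2$. Then $v\ge(s-s^a)r\ge(2^{a-1}-1)r_2\ge r_2/(2d)$. The function $z(\cdot)$ is $1$-Lipschitz and $r-\frac12\le z(r)\le r$, so
\[
v-\tfrac12\le q\le r-r_1\le3dv,\qquad1+z_2\le1+2dv\le2d(1+q).
\]
Together with \eqref{eq-key} and \eqref{eq-G0}, this proves \eqref{eq-G}.

For \eqref{eq-Gint}, bound $d-1$ of the factors in \eqref{eq-G} by $b/\psi(a)$. At fixed $s$, the variable $v$ is proportional to $1/\ell$, and $(1+q)^{3/2}\phi(q)\le C\min\{\sqrt{dv},e^{-v/2}\}$. The integral in $\ell$ therefore contributes at most $Cd$. By Lemma~\ref{lem-split}, the integral in $s$ contributes at most $\int_0^{1/2}\min\{1,2(4s)^{a-1}\}\,\dd s/s\le3d$.
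\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-1}: upper bound on $\Delta$]
Let $h=C_0\log(2da_*)$ and $a=a_*+h/d$. The right side of \eqref{eq-Gint} is at most $C(da_*+h)^54^{-h}$, which is at most $1/8$ if $C_0$ is large. Suppose that $M_{k,\ell}\le2F_\ell$ for all $\ell$. By \eqref{eq-weight}, the total weight is at most $1$. Then \eqref{eq-rec} and scaling give $M_{k+1,\ell}\le2F_\ell$ for all $\ell$. By induction this bound holds for every $k$. Taking $\ell=\infty$ gives $\E|B_k(1)|\le2$, and Lemma~\ref{lem-criteria}(i) gives $\Delta\le da_*+h$.
\end{proof}

\section{A second look at the exponent: large $\beta$}\label{sec-beta}

In this section $d$ is fixed, and constants may depend on it. Write
\[
H=ad,\qquad\Lambda=\Lambda(a)=\lambda\,\frac{\Gamma(H+1)^2}{\Gamma(2H+1)}=\lambda\iint_{s_1+s_2<1}\dd(s_1^H)\,\dd(s_2^H).
\]

\begin{prop}\label{prop-beta}
Let $a$ be sufficiently large. If $\pi\Lambda=1-e^{-a/100}$, then $1/\theta\le a$. If $\pi\Lambda=1+e^{-a/100}$, then $1/\theta\ge a$.
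\end{prop}

In both cases $3^H\le\lambda\le4^H$.

\subsection{Lower bound on distances}

\begin{proof}[Proof of Proposition~\ref{prop-beta}: first claim]
Let $v_k=\E|B_k(1)|$. Splitting a chain at an edge longer than $1$, if it has one, gives $v_k\le(k+1)^d+\lambda v_{k-1}^2$. So $v_k$ is finite. Fix $k$ and put $t=v_k^{-1/H}$, so that $\E|B_k(s)|=(s/t)^H$ for all $s$. By Lemma~\ref{lem-criteria}(i), it suffices to bound $t$ from below uniformly in $k$. Below, all chains start at $0$, have at most $k$ edges and cost less than $t$.

By the Mecke formula and Lemma~\ref{lem-BK}(i), the mean volume reached by chains with at least $n$ edges longer than $\ell$ is at most
\begin{equation}\label{eq-many}
(\lambda\ell^{-d})^n\frac{\Gamma(H+1)^{n+1}}{\Gamma((n+1)H+1)}\le(\lambda\ell^{-d})^n\frac{(e\sqrt H)^{n+1}}{(n+1)^{(n+1)H}} .
\end{equation}
For $j\ge0$, take $\ell=\ell_j=2^{-j}(1.1)^{-a}$ and $n=n_j=\lceil2^{1+j/2}\rceil$. Then $\lambda\ell^{-d}\le(4.4\,n^{2/a})^H$. As $a\to\infty$,
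\[
\sup_{n\ge2}\frac{4.4\,n^{2/a}}{(n+1)^{1+1/n}}\longrightarrow\frac{4.4}{3^{3/2}}<0.85 .
\]
So \eqref{eq-many} is at most $0.9^{n_jH}$, and its sum over $j$ is $O(0.9^{2H})$.

A chain which is not counted for any $j$ has at most one edge longer than $\ell_0$. Its other edges have total length at most $\sum_{j\ge1}n_j\ell_{j-1}\le C\ell_0$, and its gaps have total length at most $t^a$. Put $h=C\ell_0+t^a$. We may assume $h\le1$. If such a chain ends at $x$ with $|x|>h$, it contains an edge of length at least $|x|-h$.

By Lemma~\ref{lem-BK}(i), the mean number of edges this long which lie on some chain to $x$ is at most $\Lambda(|x|-h)^{-2d}$. Lemma~\ref{lem-BK}(ii) and \eqref{eq-pi} now give
\begin{align*}
1=\E|B_k(t)|&\le C\,0.9^{2H}+h^d+\int_{|x|>h}\big(1-e^{-\Lambda(|x|-h)^{-2d}}\big)\,\dd x\\
&\le\sqrt{\pi\Lambda}+C(1.1)^{-a}+Ct^a .
\end{align*}
Hence $t^a\ge ce^{-a/100}$, as required.
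\end{proof}

\subsection{Upper bound on distances}

We show that the ball of radius $t$ has volume at least $t^H$ after a small random delay. The delay at the centre passes from one scale to the next, while the delays at other points are averaged out.

\begin{proof}[Proof of Proposition~\ref{prop-beta}: second claim]
Put
\[
\eps=(1.2)^{-a/10},\qquad t_n=(1.2)^n,\qquad L_n=t_n^a/\eps=\eps^{-10n-1},
\]
and note that $\eps H=o(e^{-a/100})$. Define the \emph{duration} of a chain by adding its number of edges to the total length of its gaps, and dividing by a large constant $T=T(a)\ge1/\eps$. For a Euclidean ball $U$, let $D_U$ be the infimal duration using only edges inside $U$. Define
\[
X_n^x(t)=|\{y\in B(x,L_n):D_{B(x,L_n)}(x,y)\le t\}|.
\]
Set $\tau_{-1}^x=0$, and let $\tau_n^x$ be the least $\tau\ge\tau_{n-1}^x$ such that $X_n^x(t+\tau)\ge t^H$ for all $t\in[0,t_n]$.

An \emph{$n$-hop} is a pair $(x,y)$ with $3L_n\le|x-y|\le6L_n$. Its duration is $D_{B(x,7L_n)}(x,y)$. Let $h_n$ be the supremum of the mean durations of $n$-hops. We prove by induction that
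\begin{equation}\label{eq-ind}
\E\tau_n^0\le\eps^2t_n,\qquad h_n\le3t_n .
\end{equation}
The second bound, with \eqref{eq-theta}, gives $\theta\le1/a$. For $n=0,1$, both bounds hold if $T$ is large. Assume them up to some $n\ge1$, and write $L=L_{n-1}$. Any two points at distance at most $6L_{n+1}$ are joined by at most $\eps^{-21}$ collinear $(n-1)$-hops, whose balls stay within $13L$ of the segment between the points. We call this the \emph{crude path}.

\smallskip\noindent\emph{Growth of the ball.}
Fix a ball $U$ of radius $7L$, and condition on the edges inside $U$ and those inside $B(0,L)$. Fix $t\in[t_n,t_{n+1}]$, so that $L\le\eps^9t^a$. Let $\Omega$ be the set of $x$ such that $\eps t^a\le|x|\le t^a/(2\eps)$ and $B(x,L)\cap U=\emptyset$. For $x\in\Omega$, let $A_x$ be the event that some edge $\langle u,v\rangle$ from $B(0,L)$ to $B(x,L)$ satisfies
\begin{equation}\label{eq-adm}
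D_{B(0,L)}(0,u)+1/T+D_{B(x,L)}(x,v)\le\tau_{n-1}^0+t .
\end{equation}
With probability at least $1-\eps$ we have $\tau_{n-1}^x\le\eps t$. In that case, the pairs $(u,v)$ satisfying \eqref{eq-adm} have measure at least
\[
\iint\mathbf 1\{s_1+s_2\le(1-2\eps)t,\ s_1\vee s_2\le t_{n-1}\}\,\dd(s_1^H)\,\dd(s_2^H)\ge(1-C\eps H)\,t^{2H}\Lambda/\lambda .
\]
Here we used that $t_{n-1}\ge0.69t$, and that a Beta$(H,H)$ variable exceeds $0.69$ with probability $O(0.9^H)$. The edges between the two balls are independent of those inside them, and have length $(1+O(\eps))|x|$. Hence $A_x$ has conditional probability at least
\[
(1-C\eps H)\big(1-\exp(-\Lambda t^{2H}|x|^{-2d})\big).
\]
By \eqref{eq-pi}, the variable $Y=\int_\Omega\mathbf 1_{A_x}\dd x$ has conditional mean at least $(\sqrt{\pi\Lambda}-C\eps H)t^H\ge(1+4\eps H)t^H$.

The events $A_x$, for $x$ in a translate of $3L\mathbb Z^d$, are conditionally independent. Thus $Y$ is an average, over translates, of weighted sums of independent indicators. In each sum the squared weights total at most $C(Lt^a/\eps)^d\le C\eps^8t^{2H}$. Hoeffding's bound on exponential moments and Jensen's inequality show that $Y\ge(1+3\eps H)t^H$, except with probability $\exp(-c\eps^{-6})$.

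Now $X_{n+1}^0(t+\tau_n^0)\ge Y$ and $(1+\eps)^H\le1+3\eps H$. A union bound over the times $t_n(1+\eps)^i\le t_{n+1}$ gives
\begin{equation}\label{eq-fail}
\P(\tau_{n+1}^0>\tau_n^0\mid\text{edges inside }U)\le\eps^{30}.
\end{equation}

\smallskip\noindent\emph{The delay.}
By Markov's inequality for volume, $\tau_{n+1}^0-\tau_n^0$ is at most twice the average of $D_{B(0,L_{n+1})}(0,y)$ over $|y|\le2t_{n+1}^a$. Bound each of these distances by the crude path, and apply \eqref{eq-fail} to the ball of each hop. We obtain
\[
\E\tau_{n+1}^0\le\E\tau_n^0+2\eps^{30}\eps^{-21}h_{n-1}\le\eps^2t_{n+1}.
\]

\smallskip\noindent\emph{Hops.}
Let $(x,y)$ be an $(n+1)$-hop. The balls $B(x,L_{n+1})$ and $B(y,L_{n+1})$ are disjoint. Each contains a set of volume at least $(\eps L_{n+1})^d$ which is reached from its centre in time $t_{n+1}$ plus the delay. Condition on all edges other than those joining the two balls. This determines the two sets, and also the crude path, whose edges are too short to join the balls. No edge joins the sets with probability at most $\exp(-\lambda(\eps/8)^{2d})\le\eps^{30}$. Therefore
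\[
h_{n+1}\le2(1+\eps^2)t_{n+1}+1/T+\eps^9h_{n-1}\le3t_{n+1},
\]
which completes the proof of \eqref{eq-ind}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-2}{\rm(a)}]
For large $\beta$, choose $a_\pm$ with $\pi\Lambda(a_\pm)=1\pm e^{-a_\pm/100}$. Both are asymptotic to $d^{-1}\log_4\beta$. Proposition~\ref{prop-beta} gives $a_+\le1/\theta\le a_-$. Since $\Lambda$ is decreasing, $\pi\Lambda(1/\theta)=1+O(\beta^{-c})$.

It remains to compare $\Lambda$ with $N$. On the part of \eqref{eq-N} where $s_1,s_2\ge0.1$, we have $|u-v|=1+O(0.9^a)$. The remaining parts of $N(a)$ and $\Lambda(a)$ are $O(\lambda a10^{-H})$, by \eqref{eq-Q} and Lemma~\ref{lem-split}. So $N(a)=(1+O(0.9^a))\Lambda(a)$.
\end{proof}

\section{A second look at the exponent: high dimensions}\label{sec-dim}

We now fix $b$ and let $d\to\infty$. Laplace's method, applied to \eqref{eq-Q} with the help of Lemma~\ref{lem-split}, gives
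\begin{equation}\label{eq-Nasym}
N(a)=(1+o(1))\,4^a\sqrt{\frac{\pi ad}{(4^a-2)(4^a-4a)}}\ \Big(\frac b{\psi(a)}\Big)^d,
\end{equation}
locally uniformly in $a>1$. Fix a constant $N>0$ and choose $a=a(d)$ with $N(a)=N$. Then $a\to a_*$, and $\psi(a)\ge b$ for large $d$. Since $N(\cdot)$ is decreasing, Theorem~\ref{thm-2}(b) follows from the next proposition.

\begin{prop}\label{prop-dim}
If $\pi N<1$, then $1/\theta\le a$ for large $d$. If $\pi N>1$, then $1/\theta\ge a$ for large $d$.
\end{prop}

Constants may now depend on $b$ and $N$. We put
\[
\eps=d^{-1/3},\qquad w=d^{-3/4},\qquad z_*=\frac2{4^a-4},\qquad\kappa=ad(1+z_*),
\]
and note that $d\eps w\to0$.

\begin{lemma}\label{lem-laplace}
Uniformly in $W_1,W_2\in[e^{-w},e^w]$,
\[
\nu\{W_1s_1+W_2s_2<1,\ \max_i|s_i-\tfrac12|\le2\eps\}=(1+o(1))N(W_1W_2)^{-\kappa}.
\]
\end{lemma}

\begin{proof}
Let $\delta$ be as in Lemma~\ref{lem-balls}, with $R_i=s_i^a$ and $r=1$. Near $(\frac12,\frac12)$, the density of $\nu$ is
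\[
\lambda d\,(2\sinh\delta)^{-d}\big(d\coth\delta\ \partial_1\delta\,\partial_2\delta-\partial_1\partial_2\delta\big).
\]
Within distance $O(\eps)$ of this point, the last factor is constant up to $1+o(1)$, and
\[
s_i\partial_i\log(2\sinh\delta)^{-d}=ad\,\frac{\cosh\delta\,(\cosh\delta+R_i/R_{3-i})}{\sinh^2\delta}=\kappa+O(d\eps).
\]
Replacing $s_i$ by $s_i/W_i$ therefore multiplies the density by $(1+o(1))(W_1W_2)^{-\kappa}$. After this substitution, the region of integration is $\{s_1+s_2<1\}$ with a set of mass at most $2Q(\frac12-\eps)=o(1)$ removed.
\end{proof}

\subsection{Lower bound on distances}

We first locate the main contribution to \eqref{eq-Gint}. From $rz'=z+z/(1+2z)$ we get $-\ell\,\partial_\ell q\ge q-\frac12$. So $q(s,\cdot)$ crosses the level $1$ exactly once, and does so transversally. Define $\ell_*$ by $q(\frac12,\ell_*)=1$. At this point, \eqref{eq-cosh} gives $z_1=z_2=z_*$ and $z=1+2z_*$.

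Call a tuple \emph{balanced} if $t_1,t_2\ge\frac12-\eps$ and $|\ell/\ell_*-1|\le C_1\eps$. We choose $C_1$ so that $|q(s,\ell)-1|\ge\eps$ whenever $s\in[\frac12-\eps,\frac12]$ and $\ell$ lies outside this range. In the proof of \eqref{eq-Gint}, unbalanced tuples gain a factor $1-c\eps^2$ in each of the $d-1$ bounded factors. Hence, if $M_{k,\ell}\le AF_\ell$ for all $\ell$, then
\begin{equation}\label{eq-unbal}
\text{unbalanced tuples have weight at most }A^2e^{-cd^{1/3}}.
\end{equation}
The total weight is at most $CA^2d^5$.

\begin{proof}[Proof of Proposition~\ref{prop-dim}: first claim]
Put $K=2/(1-\sqrt{\pi N})$ and $W_k=D_k(e_1)\vee e^{-w}$, so that $W_k\le1$. For large $d$, we prove by induction on $k$ that
\begin{equation}\label{eq-hyp}
M_{k,\ell}\le d^6F_\ell\ \text{ for all }\ell,\qquad\E W_k^{-\kappa}\le K .
\end{equation}
The claim then follows from Lemma~\ref{lem-criteria}(i). The case $k=0$ is clear. Assume \eqref{eq-hyp} for $k$. All estimates below are uniform in $k$.

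\smallskip\noindent\emph{A tail bound for the halves.}
For $|\ell/\ell_*-1|\le C_1\eps$ and $|t-\frac12|\le2\eps$, we claim that
\begin{equation}\label{eq-tail}
\E\int_{B_{k,\ell}(t)}\mathbf 1\{|x|\ge e^{w/2}t^a\}\,\Phi_\ell(x)\,\dd x\le e^{-cd^{1/4}}F_\ell(t).
\end{equation}
Rescale to $t=1$. The cutoff becomes $L=(2^a+o(1))\ell_*$, and we apply \eqref{eq-decomp}. Unbalanced tuples are handled by \eqref{eq-mono} and \eqref{eq-unbal}. A balanced tuple has an edge of length $\ell'=(1+o(1))\ell_*$. By Lemma~\ref{lem-bessel}, the derivative of $\log(\Phi_{\ell'}/\Phi_L)$ in $\log|x|$ is at least $cd$ near $|x|=1$, and it is nonnegative everywhere. For $|x|\ge e^{w/2}$, the second inequality of \eqref{eq-mono} therefore improves by a factor $e^{-cdw}$. This proves \eqref{eq-tail}.

\smallskip\noindent\emph{The first bound in \eqref{eq-hyp}.}
For $\ell,t$ as above, Lemma~\ref{lem-bessel} gives $tF_\ell'(t)/F_\ell(t)=\kappa+O(d\eps)$. By \eqref{eq-tail} and $D_{k,\ell}\ge D_k$,
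\[
M_{k,\ell}(t)\le\E F_\ell(t/W_k)+o(F_\ell(t))\le(K+o(1))F_\ell(t).
\]
By \eqref{eq-marginal} and \eqref{eq-Gint}, balanced tuples thus have weight $O(d^5)$. Now \eqref{eq-rec} and \eqref{eq-unbal} give $M_{k+1,\ell}\le d^6F_\ell$ for all $\ell$.

\smallskip\noindent\emph{The second bound in \eqref{eq-hyp}.}
By scaling,
\begin{equation}\label{eq-moment}
\E W_{k+1}^{-\kappa}=1+(1+z_*)\int_{1\le|x|\le e^{aw}}\P(x\in B_{k+1}(1))\,|x|^{dz_*}\,\dd x .
\end{equation}
Consider a chain witnessing $x\in B_{k+1}(1)$, with longest edge $\langle u,v\rangle$ and halves of costs $t_1,t_2$. Put $g_1=|u|^{1/a}$ and $g_2=|x-v|^{1/a}$. Replacing a half by a single gap if necessary, we may assume $t_i\le g_i$. Call the chain, or a tuple, \emph{regular} if $t_i\ge\frac12-\eps$ and $t_i\ge e^{-w}g_i$ for $i=1,2$.

Irregularity is preserved when the costs decrease. So, as in \eqref{eq-decomp}, the probability of an irregular chain is at most the $\mu_x$-measure of the irregular tuples. The unbalanced ones contribute $o(1)$ to \eqref{eq-moment}, by \eqref{eq-mono}, \eqref{eq-unbal} and $|x|^{dz_*}\le e^{Cd^{1/4}}$.

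Next consider balanced tuples with, say, $t_1<e^{-w}g_1$. Divide the range of $t_1$ into at most $d$ intervals $[te^{-1/d},t)$. On each of them, $|u|\ge e^{w/2}t^a$ and $F_\ell$ varies by a bounded factor. By \eqref{eq-tail}, the corresponding part of $\dd M_{k,\ell}(t_1)$ in \eqref{eq-marginal} has distribution function at most $Cde^{-cd^{1/4}}F_\ell$. These tuples therefore have weight $o(1)$. For balanced tuples, Lemma~\ref{lem-bessel} gives
\[
\Phi_\ell(x)/F_\ell(1)\ge\Phi_\ell(x)/\Phi_\ell(e_1)\ge|x|^{dz_*},
\]
so their contribution to \eqref{eq-moment} is also $o(1)$.

Finally, call an edge $\langle u,v\rangle$ useful if both numbers $g_i/|x|^{1/a}$ lie within $2\eps$ of $\frac12$, and there are edge-disjoint chains from $0$ to $u$ and from $v$ to $x$, with at most $k$ edges each, whose costs satisfy $\sum_i(t_i\vee e^{-w}g_i)<1$. The longest edge of a regular chain is useful. By Lemmas~\ref{lem-BK}(i) and~\ref{lem-laplace}, the mean number of useful edges is at most $(N+o(1))K^2|x|^{-2\kappa/a}$. Apply Lemma~\ref{lem-BK}(ii), and take $|x|^{\kappa/a}$ as the variable of integration in \eqref{eq-moment}. By \eqref{eq-pi},
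\[
\E W_{k+1}^{-\kappa}\le1+K\sqrt{\pi N}+o(1)\le K.\qedhere
\]
\end{proof}

\subsection{Upper bound on distances}

\begin{proof}[Proof of Proposition~\ref{prop-dim}: second claim]
Choose $\eta>0$ with $\pi(1-\eta)N>1$. Colour each edge blue with probability $\eta$, and red otherwise. For a pair $(x,y)$ at distance $r$ and an edge $\langle u,v\rangle$, put
\[
s_1=(|u-x|/r)^{1/a},\qquad s_2=(|v-y|/r)^{1/a},\qquad\xi=2\kappa\log(s_1+s_2).
\]
The edge is a \emph{candidate} for $(x,y)$ if $\max_i|s_i-\frac12|\le2\eps$ and $\xi<2\log\log d$. By Lemma~\ref{lem-laplace}, candidates have total intensity $(N+o(1))\log^2d$. A candidate has length at most $2r$, and its projection on the line $xy$ has length at least $c_0r$, for a constant $c_0>0$.

\smallskip\noindent\emph{The construction.}
Fix $J$ with $2^J>8/c_0$, and let $m\ge J$ be a constant chosen below. Starting from $(x,y)$, grow a tree of pairs of depth $n=m+J$. Each candidate $\langle u,v\rangle$ for a pair $(x',y')$ produces the two children $(x',u)$ and $(v,y')$. Use red candidates in the first $m$ generations and blue ones in the last $J$. Treat the pairs one at a time, ignoring edges in regions already examined.

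A \emph{complete chain} is obtained by choosing a candidate for the root, one for each of its two children, and so on down to depth $n$. Its gaps have length at most $\rho r$, where $\rho=2^{1-an}$. Take the cheapest complete chain. If there is none, cut the segment into $\lceil1/\rho\rceil$ equal gaps. In either case the cost is $O(r^{1/a})$.

The red edges examined have lengths in $[c_02^{-am}r,2r]$, and the blue ones have lengths in $[c_02^{-an}r,2^{2-am}r]$. By the choice of $J$, the disjointness condition of Lemma~\ref{lem-criteria}(ii) holds. It remains to show that the mean cost is less than $1$ when $r=1$.

\smallskip\noindent\emph{Independence.}
In the \emph{ideal tree}, each pair uses its own independent copy of $\cE$. We claim that the two trees can be coupled to agree except with probability $o(1/d)$. Outside an event of this probability, each pair in the ideal tree has at most $\log^3d$ candidates, so the number of points is polylogarithmic in $d$.

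On all regions examined, the edge intensity is at most $C^d$. The points of a unit ball within distance $\eps_0<1$ of an affine subspace of dimension at most $d/2$ have volume at most $(2\eps_0)^{d/2}$. Choose the constant $\eps_0$ small. Then, outside a further event of exponentially small probability, each new point lies at distance at least $\eps_0$ from the affine span of the earlier ones. It follows that each point is at distance at least $c$ from the line through any two others.

Given this, take two distinct pairs in the tree, and let $\Pi$ be the orthogonal projection onto the affine span of their endpoints. The intensity of candidates for a pair is invariant under rotations about its line. So, outside a fraction $e^{-c\sqrt d}$ of this intensity, both $\Pi u$ and $\Pi v$ lie within $d^{-1/4}$ of that line. Since $|\Pi u-\Pi v|\ge c$, this cannot hold for both lines at once. The two candidate regions therefore overlap in intensity $O(e^{-c\sqrt d}\log^2d)$. Summing over the pairs proves the claim.

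\smallskip\noindent\emph{The ideal tree.}
Let $\exp(Y_j/(2\kappa))$ be the cost of the cheapest complete chain in an ideal subtree of height $j$, rescaled so that its root has length $1$. Thus $Y_0=0$, and $Y_j=\infty$ if there is no such chain. Let $\eta_j=\eta$ for $j\le J$, and $\eta_j=1-\eta$ for $j>J$. If $Y',Y''$ are independent copies of $Y_{j-1}$, the marking theorem gives
\[
\P(Y_j\ge y)=\exp\Big(-\eta_j\,\E\,\nu\big\{\text{candidates with }s_1e^{Y'/(2\kappa)}+s_2e^{Y''/(2\kappa)}<e^{y/(2\kappa)}\big\}\Big).
\]
The measure on the right is decreasing in $Y'$ and $Y''$. For bounded $y,Y',Y''$, it equals $(N+o(1))e^{y-(Y'+Y'')/2}$ by Lemma~\ref{lem-laplace}. If $e^Y$ is exponential with rate $\alpha$, then $\E e^{-Y/2}=\sqrt{\pi\alpha}$. Induction and Fatou's lemma therefore give
\[
\limsup_{d\to\infty}\P(Y_j\ge y)\le\exp(-\alpha_je^y),\qquad\alpha_1=\eta N,\quad\alpha_j=\pi\eta_jN\alpha_{j-1}.
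\]
Choose $m$ so large that $\alpha_n\ge1$. The law with upper tail $\exp(-\alpha_ne^y)$ then has negative mean.

To pass to expectations, consider the greedy chain, which uses the candidate of least $\xi$ at each pair. It fails to exist with probability at most $e^{-c\log^2d}$. Otherwise, $Y_n$ is at most the sum of $\xi^+$ over its $2^n-1$ edges. Each term is at most $2\log\log d$, and exceeds $y\geq 0$ with probability at most $\exp(-ce^y)$. So the positive part of $2\kappa(\text{cost}-1)$ is uniformly integrable. Since $\kappa=O(d)$ and the cost is bounded, failure of the coupling contributes $o(1)$ to its mean. We conclude that
\[
\limsup_{d\to\infty}\ 2\kappa\,(\E[\text{cost}]-1)<0,
\]
and Lemma~\ref{lem-criteria}(ii) gives $1/\theta\ge a$.
\end{proof}

\end{document}
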